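\documentclass[prb,onecolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{A provable time crystal in spin qubit chains of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the driven Ising chain proposed for silicon quantum dot qubits hosts a discrete time crystal (DTC) at every chain length $L$.
For any pulse error $\varepsilon$ below a threshold independent of $L$, there is a nonresonant set of couplings on which every spin, in every initial state, oscillates with doubled period for at least $(c/|\varepsilon|)^L$ drive cycles.
This set has probability at least $e^{-pL}$ with $p$ small.
We assume nothing about level statistics, and we allow arbitrary longitudinal fields and arbitrary weak short-range coherent errors.
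A matching upper bound shows that the exponent $L$ is optimal.
It follows that the infinite interacting chain has couplings for which the oscillations never decay, and that for typical couplings most spins of a long chain have a lifetime that is at least a stretched exponential in $1/|\varepsilon|$.
The proven threshold is very small, and the fate of typical infinite chains at infinite time remains open.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:Intro}

Ordered phases of matter are usually identified by the symmetry they break.
Wilczek asked whether time translation could be such a symmetry \cite{Wilczek}, and in equilibrium the answer is no \cite{Watanabe}.
A periodically driven system, however, can respond at a multiple of the drive period, forming a discrete time crystal (DTC) \cite{Khemani,Else,Yao}.
In an isolated short-range chain, the proposed mechanism is many-body localization (MBL) due to disorder in the Ising couplings \cite{Ippoliti}, and its signatures have been observed over finite times \cite{Mi}.

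Quantum dot spin qubits are a natural setting for this physics, since their exchange interaction can be pulsed into Ising form \cite{Barnes}.
Foulk and Das Sarma \cite{Foulk} showed numerically that charge noise gives a chain of four silicon qubits a DTC regime.
Their lifetimes for $L\le13$ grow exponentially with $L$, but they cautioned against extrapolating without an analytical theory.
The caution is warranted, because the clean kicked Ising chain looks stable at small sizes and yet decays in the thermodynamic limit \cite{Collura}.

A lifetime of order $\varepsilon^{-L}$, where $\varepsilon$ is the pulse error, is supported by numerics and formal perturbation theory \cite{Keyserlingk,Penner,Quantification}, and an iterative argument for MBL under driving was outlined in Ref.~\cite{Abanin}.
These works do not prove that many-body resonances are controlled at all orders.
The rigorous theory of prethermal time crystals \cite{Prethermal} applies to finite times and relies on thermal order, which a short-range chain lacks.

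More is known for \emph{static} chains.
Imbrie's argument for MBL \cite{Imbrie} has recently been reworked and completed \cite{DHH,Borgnia}, conditional on an unproven assumption about level attraction.
That assumption can be dropped for a singular distribution of weak links \cite{Borgnia}.
The work closest to ours is by De Roeck, Giacomin, Huveneers, and Pro\'sniak \cite{DGHP}.
They proved unconditionally that a static chain with strong random fields is localized on a nonresonant event whose probability is at least exponentially small in $L$.
None of these theorems covers a DTC.
There, energies are defined only modulo the drive frequency, the pulses echo away the random fields, and every configuration is degenerate over two periods with its global spin flip.

Here we prove the exponential lifetime, with the optimal power of $\varepsilon$ and a threshold independent of $L$.
To our knowledge, this is the first unconditional proof of time-crystalline order of unbounded duration in a closed short-range chain subject to an arbitrary weak perturbation.

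We should be precise about the word ``robust.''
The order we establish holds on every site, for every initial state, and for every sufficiently weak perturbation.
As in the Kolmogorov--Arnold--Moser theorem, however, resonant couplings must be excluded, and the excluded set depends on the perturbation.

Section~\ref{sec:Model} defines the drive and the lifetime.
Section~\ref{sec:Calc} states the results and derives them from a normal form, and Sec.~\ref{sec:Conc} discusses their scope.
The appendices prove the normal form.

\section{Model}
\label{sec:Model}

We consider an open chain of $L\ge2$ qubits driven with period $T=2$.
The Hamiltonian is $H_1+W(t)$ for $0\le t<1$ and $H_2+W(t)$ for $1\le t<2$, where
\begin{equation}
H_1=\frac{\pi}{2}\sum_{n=1}^L\sigma^x_n,\qquad
H_2=\sum_{n=1}^{L-1}J_n\sigma^z_n\sigma^z_{n+1}+\sum_{n=1}^Lh_n\sigma^z_n .
\end{equation}
The one-period propagator is $U_F$.
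All imperfections are collected in
\begin{equation}
W(t)=\sum_IW_I(t),\qquad \|W_I(t)\|\le\lambda^{|I|}.
\end{equation}
Here $I$ runs over intervals of sites, and $W_I$ is Hermitian, supported on $I$, piecewise continuous, and $T$-periodic.
No symmetry is required.
We allow $W_I$ to depend on the couplings inside $I$, provided it is analytic with the same bound within complex distance $1$ of their range.
This includes unequal pulse errors and weak residual flip-flop exchange.

The model of Ref.~\cite{Foulk}, which we call the kicked Ising chain, has $W=-(\pi\varepsilon/2)\sum_n\sigma_n^x$ during the pulse and $W=0$ otherwise.
For it, $\lambda=\pi|\varepsilon|/2$.

The fields $h_n$ are arbitrary fixed numbers.
The couplings $J_n$ are independent, and each is uniform on a window of width $w>0$, as for quasistatic charge noise.
The windows may differ from bond to bond.
The symbols $C$ and $c$ denote positive constants that depend only on $w$ and may change from line to line.

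We measure the departure from perfect period doubling by the operator norm
\begin{equation}
\delta_n(N)=\big\|(-1)^NU_F^{-N}\sigma^z_nU_F^N-\sigma^z_n\big\| .
\end{equation}
The lifetime $N_n$ of spin $n$ is the first $N$ with $\delta_n(N)>1/2$.
For every initial $\sigma^z$ product state,
$(-1)^N\langle\sigma^z_n(0)\rangle\langle\sigma^z_n(NT)\rangle\ge1-\delta_n(N)$.
Lower bounds on $N_n$ therefore also apply to the autocorrelator lifetime used in Ref.~\cite{Foulk}.

It is convenient to work in the frame of the ideal pulses.
Let $P=\prod_n\sigma^x_n$.
In this frame the Hamiltonian is $\tilde H=D_0+V_0$, with $\tilde H(t+T)=P\tilde H(t)P$.
The diagonal part $D_0(t)$ vanishes during the pulses and alternates between $PH_2P$ and $H_2$ between them.
The part $V_0$ is $W$ conjugated by single-qubit rotations, so its terms have the same supports and norms.
If $\tilde U(t)$ is the propagator of $\tilde H$, then
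\begin{equation}
\label{eq:frame}
U_F^N=(-i)^{LN}P^N\tilde U(NT),\qquad
\delta_n(N)=\|\tilde U(NT)^\dagger\sigma_n^z\tilde U(NT)-\sigma_n^z\| .
\end{equation}

\section{Calculations}
\label{sec:Calc}

Our main result is the following. Throughout, $\alpha=1/2760$. We have not optimized this or any other constant.

\begin{theorem}
\label{thm:main}
There is $\theta_0>0$, depending only on $w$, with the following property.
Let $0<\theta\le\theta_0$, $0<\lambda\le\theta^{404}$, and $p=C\theta^\alpha$.
For every $L$, $h$, and $W$ there is a set $\mathcal G$ of couplings, with $\Pr(\mathcal G)\ge e^{-pL}$, on which
\begin{equation}
\label{eq:main}
\delta_n(N)\le C\theta+N\,(C\lambda/\theta^4)^L\qquad\text{for all $n$ and all $N\ge0$.}
\end{equation}
On $\mathcal G$, the eigenvalues of $U_F$ can be grouped into pairs $\zeta,\zeta'$ with $|\zeta+\zeta'|\le(C\lambda/\theta^4)^L$.
\end{theorem}

We take $\theta_0$ small enough that $C\theta\le1/4$, $C\lambda/\theta^4\le1/e$, and $p\le1$.
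Setting $\theta=\theta_0$ then gives $N_n\ge(c/\lambda)^L$ for every spin.
When $pL\ll1$, nearly all disorder realizations belong to $\mathcal G$.
One should not expect this for $L\to\infty$, since resonances such as $J_{n-1}\approx J_n$ occur at a nonzero density.

The theorem follows from a normal form, which is proved in Apps.~\ref{app:iteration}--\ref{app:trees}.

\begin{proposition}
\label{prop:nf}
Under the same hypotheses there is a set $\mathcal G$, with $\Pr(\mathcal G)\ge e^{-pL}$, on which the following holds.
There is a unitary $Q(t)=e^{A_0(t)}\cdots e^{A_{K-1}(t)}$, with $Q(t+T)=PQ(t)P$, such that
\begin{equation}
\label{eq:nf}
Q^\dagger\tilde HQ-iQ^\dagger\partial_tQ=D(t)+V(t),\qquad\|V(t)\|\le(C\lambda/\theta^4)^L,
\end{equation}
where $D$ is diagonal in the $\sigma^z$ basis.
Each $A_k$ is a sum of anti-Hermitian terms $A_{k,I}$ supported on intervals, and
\begin{equation}
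\label{eq:Asmall}
\sum_k\sup_{n,t}\sum_{I\ni n}e^{2|I|}\|A_{k,I}(t)\|\le C\theta .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\tilde U(t)=Q(t)U'(t)Q(0)^\dagger$, where $U'$ is generated by $D+V$.
Conjugation by $Q$ or $Q^\dagger$ changes $\sigma^z_n$ by at most $\sum_k\|[A_k,\sigma_n^z]\|\le C\theta$.
Conjugation by $U'(t)$ changes it by at most $2t\sup\|V\|$.
With Eq.~\eqref{eq:frame}, this proves Eq.~\eqref{eq:main}.

Next, $U_F=(-i)^LQ(0)PU'(T)Q(0)^\dagger$, and $U'(T)$ is within $T\sup\|V\|$ of a diagonal unitary.
The product of $P$ and a diagonal unitary anticommutes with $\sigma^z_1$, so its eigenvalues come in opposite pairs.
Finally, the eigenvalues of two unitaries can be matched to within the norm of their difference \cite{Bhatia}.
\end{proof}

Because the threshold does not depend on $L$, we can pass to long chains.
In the next two statements the fields and coupling windows are uniformly bounded, and $C'$ may depend on that bound.

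\begin{corollary}
\label{cor:infinite}
Let $\theta\le\theta_0$ and $\lambda\le\theta^{404}$.
For any $h$ and $W$ on the infinite chain, there are couplings $J_n$ in the prescribed windows such that $\delta_n(N)\le C\theta$ for all $n\in\mathbb Z$ and all $N\ge0$.
\end{corollary}

\begin{proof}
Choose couplings in $\mathcal G$ for each finite chain $[-m,m]$.
By compactness, a subsequence converges on every bond.
For fixed $n$ and $N$, the evolved operator $\sigma_n^z(NT)$ converges in norm along this subsequence.
For the kicked Ising chain this holds because it involves only finitely many couplings, and in general it follows from the Lieb--Robinson bound \cite{LR}.
The last term of Eq.~\eqref{eq:main} vanishes in the limit.
\end{proof}

\begin{corollary}
\label{cor:typical}
Let $\lambda\le\theta_0^{404}$ and $a=\alpha/808$.
For every $L$ and $n$, with probability at least $1-C\lambda^a$,
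\begin{equation}
N_n\ge\exp\big[\min(L,\lambda^{-a})\big]/C' .
\end{equation}
\end{corollary}

\begin{proof}
Take $\theta=\lambda^{1/404}$ and $R=\min(L-1,\lfloor\lambda^{-a}\rfloor)$.
Apply Proposition~\ref{prop:nf} to the subchain of sites within distance $R$ of $n$.
It fails with probability at most $(2R+1)p\le C\lambda^a$.

Put $\tau(t)=Q\sigma^z_nQ^\dagger$.
We use the following form of the Lieb--Robinson bound \cite{LR}.
If a generator $\sum_IB_I(u)$ obeys $\sup_n\sum_{I\ni n}|I|e^{|I|}\|B_I(u)\|\le\nu(u)$, it evolves $\sigma_n^z$ into an operator whose commutator with any $O$ at distance $d$ from $n$ has norm at most $2\|O\|\exp(2\int\nu\,du-d)$.
By Eq.~\eqref{eq:Asmall}, $\|[\tau,O]\|\le C\|O\|e^{-d}$.

The terms of $\tilde H$ that cross the ends of the subchain are at most two Ising bonds, together with the terms $W_I$ that reach distance $R+1$.
Their commutators with $\tau$ sum to at most $C'e^{-R}$.
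The subchain has more than $R$ sites, so also $\|V\|\le e^{-R}$.
Hence $\|\partial_t\tau+i[\tilde H,\tau]\|\le C'e^{-R}$ in the full chain, and $\delta_n(N)\le C\theta+C'Ne^{-R}$.
\end{proof}

We now show that the power $L$ cannot be improved.
The first bound below needs no smallness assumption, so it applies directly to a four-qubit device.

\begin{theorem}
\label{thm:upper}
For the kicked Ising chain with any $\varepsilon$, $J$, and $h$,
\begin{equation}
\label{eq:upper}
N_n\le1+\frac{1}{2|\mathcal Z|\,|\sin(\pi\varepsilon/2)|^L},\qquad\mathcal Z=2^{-L}\tr e^{-iH_2}.
\end{equation}
Let $\eta=\max_{s\in\{\pm1\}^L}|\cos\sum_nh_ns_n|$, and suppose that $\eta>0$ and $0<\pi|\varepsilon|/2\le\theta_0^{404}$.
Then, with probability at least $\frac12e^{-pL}$, where $p=C\theta_0^\alpha$, every spin satisfies
\begin{equation}
\label{eq:twosided}
(c/|\varepsilon|)^L\le N_n\le\eta^{-1}(C/|\varepsilon|)^L .
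\end{equation}
\end{theorem}

\begin{proof}
Let $1\le N<N_n$ and $\tau=N^{-1}\sum_{m=0}^{N-1}(-1)^mU_F^{-m}\sigma_n^zU_F^m$.
Then $\|\tau-\sigma^z_n\|\le1/2$, so $\|\tau^{-1}\|\le2$.
The sum telescopes to give $\|\tau U_F+U_F\tau\|\le1/(2N)$.
Therefore
\begin{equation*}
2|\tr U_F|=\big|\tr[\tau^{-1}(\tau U_F+U_F\tau)]\big|\le2^L/N .
\end{equation*}
Every diagonal element of the imperfect pulse equals $\sin^L(\pi\varepsilon/2)$.
Thus $\tr U_F=2^L\mathcal Z\sin^L(\pi\varepsilon/2)$, which proves Eq.~\eqref{eq:upper}.

Up to a phase, $2^{L-1}\mathcal Z$ is a polynomial of degree at most one in each $e^{2iJ_n}$, with coefficients $\cos\sum_nh_ns_n$.
For a single coupling, $\E|xe^{2iJ}+y|^{-1/2}\le C\max(|x|,|y|)^{-1/2}$.
Integrating one coupling at a time, and keeping the part that contains the largest coefficient, gives $\E|\mathcal Z|^{-1/2}\le C^L\eta^{-1/2}$.
By Markov's inequality, $\Pr(|\mathcal Z|<c^L\eta)\le e^{-2L}\le\frac12e^{-pL}$ for small $c$.
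Removing this event from $\mathcal G$ proves Eq.~\eqref{eq:twosided}.
\end{proof}

Equation~\eqref{eq:upper} can be compared with the published numerics.
For independent fields that are uniform modulo $\pi$, one has $\E|\mathcal Z|^2=2^{-L}$.
Inserting this root-mean-square value at $\varepsilon=0.1$ gives a growth rate of $\ln[\sqrt2/\sin(0.05\pi)]\approx2.20$ per qubit, while Ref.~\cite{Foulk} fitted $2.2$.
This agreement is only suggestive, since the two definitions of lifetime differ and $\varepsilon=0.1$ is far above our threshold.

\section{Summary and Conclusion}
\label{sec:Conc}

We proved that a driven Ising chain with nonresonant couplings keeps period-doubled order, on all sites and in all states, for a time exponential in its length.
For the pulse-error model proposed for silicon qubits, we determined the lifetime to be $|\varepsilon|^{-L}$ up to a constant factor per qubit.
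The threshold is independent of length, so eternal time crystals exist in the infinite interacting chain.
They can be found inside any prescribed coupling windows once the errors are small enough.

The results have three limitations.
First, the proven threshold is far below any experimental pulse error, so quantitative predictions for present devices still rest on numerics.
Second, the couplings in Corollary~\ref{cor:infinite} depend on the perturbation and are not given explicitly.
For typical couplings we obtain only the stretched exponential of Corollary~\ref{cor:typical}.
Going further requires control of resonant regions, which for bounded disorder densities is conditional even in static chains \cite{DHH,Borgnia}.
Third, the chain is closed and the noise is quasistatic, whereas spin relaxation and drifting charge noise will limit any real device.

\appendix

\section{Iterative construction of the rotating frame}
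\label{app:iteration}

The overall strategy is that of Refs.~\cite{Imbrie,DGHP}.
From them we take the Newton iteration, the splitting of generators into an off-diagonal term and up to two diagonal terms, the two kinds of nonresonance condition, and the idea of bounding some denominators inductively while integrating over the rest by a change of variables.
Matrix-unit labels also appear in Ref.~\cite{DHH}, and fractional moments go back to Ref.~\cite{AM}.
The new ingredients are the treatment of the drive with bond disorder, and the stopping rule and sparsity estimate of App.~\ref{app:trees}, which preserve the full power $\lambda^L$.
We use no theorem from those papers.

Set $\gamma=\lambda/\theta^4\le\theta^{400}$. We take $\theta$ small whenever needed.

\subsection{Units and nodes}

For an interval $I$, let $I^+$ be the set of sites within distance $1$ of $I$.
A \emph{unit} $g=(I,s',s)$ consists of an interval $I$, its \emph{core}, and two spin configurations on $I^+$ that agree outside $I$.
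It represents the operator $\hat g=|s'\rangle\langle s|$.
It \emph{flips} the sites where $s'\ne s$, and its \emph{hull} $F$ is the smallest interval containing those sites.

Two units are \emph{linked} if one flips a site in the $I^+$ of the other.
Unlinked units commute.
A product of linked units is either zero or a unit whose core is the union of the two cores.
We write $V_0=\sum_gV_0(g;t)\hat g$, assigning the term $W_I$ to units with core $I$, so that $|V_0(g;t)|\le\lambda^{|I|}$.

Choose $\ell_0\in(2/3,1]$ and $K$ so that the scales $\ell_k=(3/2)^k\ell_0$ end at $\ell_K=L$.
A \emph{node} is a pair $(k,g)$.
It has \emph{level} $k$ and \emph{mass} $\mu=\max(|I|,\ell_k)$, and it is \emph{short} if $|I|<\ell_{k+1}$.
At most $C^M$ nodes of mass at most $M$ have a given site in $I^+$.
Hence, for $r\ge1$,
\begin{equation}
\label{eq:count}
\sum_{\text{nodes: }n\in I^+,\ \mu\ge r}\theta^\mu\le(C\theta)^r .
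\end{equation}

\subsection{One step}

Suppose that the Hamiltonian at level $k<K$ is $D_k+V_k$, with $V_k=\sum_gV_k(g;t)\hat g$.
Add the short diagonal nodes to $D_k$ to obtain $D_{k+1}$.
Let $V_k^{\rm s}$ be the sum of the short off-diagonal nodes, and let $V^{\rm l}_k$ be the sum of the nodes that are not short.
Let $A_k$ be the $2T$-periodic solution of
\begin{equation}
\label{eq:hom}
i\partial_tA_k-[D_{k+1},A_k]=V_k^{\rm s}.
\end{equation}
Transforming by $e^{A_k}$ as in Eq.~\eqref{eq:nf} gives $D_{k+1}+V_{k+1}$, where
\begin{equation}
\label{eq:step}
V_{k+1}=V_k^{\rm l}+\sum_{m\ge1}\frac{(-\operatorname{ad}A_k)^m}{m!}\Big(V_k^{\rm l}+\frac{m}{m+1}V_k^{\rm s}\Big).
\end{equation}
Once $A_k$ is written in units, we define $V_{k+1}(g;t)$ by dropping commutators of unlinked units and multiplying out the others.

To solve Eq.~\eqref{eq:hom}, consider any off-diagonal unit $g$ with $|F|<\ell_{k+1}$ and $|I|<3\ell_{k+1}$.
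Let $\Delta_k(g;t)$ be the energy of $s'$ minus that of $s$, computed from $D_0$ and from those nodes of $D_{k+1}$ whose cores lie in $I$.
Only nodes linked to $g$ contribute.
The fields $h_n$ cancel over two periods, so
\begin{equation}
\label{eq:phase}
\Phi_k(g)\equiv\int_0^{2T}\!\Delta_k\,dt=-4\sum_bs_bs_{b+1}J_b+\sum_{(j,g')}\pm\int_0^{2T}\!V_j(g';t)\,dt .
\end{equation}
The first sum is over bonds $(b,b+1)$ with exactly one flipped site, and the second is over the contributing diagonal nodes.
The first sum is never empty, because $|F|<L$.
This is why the iteration can be continued to the scale $L$ and no further.

We call $z_k(g)=|1-e^{-i\Phi_k(g)}|$ a \emph{denominator}.
On $2T$-periodic functions, $G=(i\partial_t-\Delta)^{-1}$ is
\begin{equation}
\label{eq:green}
(Gf)(t)=\frac{-i}{1-e^{-i\Phi}}\int_{t-2T}^te^{-i\int_u^t\Delta}f(u)\,du .
\end{equation}

Fix a short off-diagonal node $(k,g)$ and a configuration of the remaining spins.
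Let $G_{l,r}$ be the operator \eqref{eq:green} for the unit obtained by extending the core $l$ sites to the left and $r$ sites to the right, within the chain, with $l,r<\ell_{k+1}$.
The largest extension includes all linked nodes of $D_{k+1}$, so applying its $G$ to $V_k(g)$ solves Eq.~\eqref{eq:hom}.
Write that $G$ as the sum over $l,r\ge0$ of
\begin{equation*}
G_{l,r}-G_{l-1,r}-G_{l,r-1}+G_{l-1,r-1},
\end{equation*}
where terms with a negative index are zero.
Assign each summand to the unit with the corresponding extended core.

For $l=r=0$ the summand is a single $G$.
If exactly one index is positive, it has the form $G-G'=G(\Delta-\Delta')G'$.
If both are positive, label the four operators $G_{11},G_{01},G_{10},G_{00}$ in the order displayed.
The same identity turns the summand into
\begin{equation}
\label{eq:second}
G_{11}\,\omega\,G_{10}+G_{11}(x+\omega)G_{01}\,y\,G_{10}+G_{01}\,y\,G_{10}\,x\,G_{00}.
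\end{equation}
Here $x$, $y$, and $\omega$ are the contributions to $\Delta$ of the diagonal nodes that reach only the left end, only the right end, and both ends of the extended core.

Expanding these contributions into single nodes writes $A_k$ as a finite sum of \emph{pieces}.
A piece is a unit times an amplitude built from
\begin{itemize}
\item one short off-diagonal node of level $k$, its \emph{numerator};
\item at most two short diagonal nodes of level at most $k$ that are linked to the numerator, its \emph{shifts};
\item at most three factors $G$, whose units have the same flips as the numerator.
\end{itemize}
The core of a piece is the union of the cores of its numerator and shifts.
Given these nodes, there are at most $C$ possible pieces.

Three properties follow by induction.
The amplitude $V_k(g)$ involves only nodes and denominators with cores inside that of $g$, and so depends only on the couplings of bonds touching that core.
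For real couplings, exchanging $s$ and $s'$ conjugates it, so diagonal amplitudes are real and $A_k$ is anti-Hermitian.
It is also unchanged when all spin labels are reversed and $t\to t+T$, so $A_k(t+T)=PA_k(t)P$.

\subsection{Nonresonance conditions}

For real $J$, let $v_k(g)$ be the supremum of $|V_k(g;t)|$ over $t$ and over complex couplings $J'$ with $\|J'-J\|_\infty<\rho_k\equiv\theta^{2\ell_k}$.
At level $0$ we have $v_0(g)\le(\gamma\theta^4)^\mu$.
We impose
\begin{equation*}
\text{(N1)}\quad v_k(g)\le\gamma^\mu\quad(1\le k\le K),\qquad\qquad
\text{(N2)}\quad z_k(g)\ge\theta^{\ell_k}\quad(0\le k<K).
\end{equation*}
Order the conditions by level, with (N1) before (N2) at each level.
The \emph{prerequisites} of a condition are all earlier conditions whose cores lie inside its core.

We check inductively that each quantity is well defined when its prerequisites hold.
If a node of level $j$ obeys the bound in (N1), the Schwarz lemma gives, for $\|J'-J\|_\infty<\rho_j$,
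\begin{equation}
\label{eq:lip}
\big|V_j(g;t)|_{J'}-V_j(g;t)|_J\big|\le2\gamma^\mu\rho_j^{-1}\|J'-J\|_\infty\le2\theta^\mu\|J'-J\|_\infty .
\end{equation}
By Eq.~\eqref{eq:count}, $\Delta_k$ then stays within $C\ell_k\rho_k\le\theta^{\ell_k}/16$ of its real value at $J$ on the polydisc of radius $\rho_k$.
If (N2) holds, Eq.~\eqref{eq:green} shows that $G$ is analytic there, with norm at most $C/z_k(g)$ on bounded functions.
The series \eqref{eq:step} converges absolutely in a finite chain, so the next amplitudes are analytic as well.

Let $\mathcal G$ be the set where all conditions hold.
On $\mathcal G$, a piece of level $k$ has amplitude at most $C(\gamma/\theta^3)^{\ell_k}$ and support of length at most $C\ell_k$.
At most $C^{\ell_k}$ such pieces meet a given site.
Summing over $k$ gives Eq.~\eqref{eq:Asmall}.
Also $\|V_K\|\le L^24^{L+1}\gamma^L\le(C\gamma)^L$, which gives Eq.~\eqref{eq:nf}.
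It remains to bound $\Pr(\mathcal G)$.

For each condition, let $B$ be the event that it fails while its prerequisites hold, and let $I_B$ be its core.
If no $B$ occurs, then $J\in\mathcal G$.
The next two appendices prove that
\begin{equation}
\label{eq:bad}
q\equiv\max_n\sum_{B:\,n\in I_B}e^{|I_B|}\Pr(B)\le C\theta^\alpha .
\end{equation}

The event $B$ is independent of the family of events whose cores miss $I_B^+$.
Write $B'\sim B$ for the remaining events.
The Lov\'asz local lemma \cite{Alon} states that if numbers $x_B\in[0,1)$ satisfy $\Pr(B)\le x_B\prod_{B'\sim B}(1-x_{B'})$, then no $B$ occurs with probability at least $\prod_B(1-x_B)$.
Take $x_B=e^{|I_B|}\Pr(B)$.
For $q\le1/6$ we have $\prod_{B'\sim B}(1-x_{B'})\ge e^{-2q|I_B^+|}\ge e^{-|I_B|}$, so the lemma applies.
It gives $\Pr(\mathcal G)\ge e^{-2qL}$, which proves Proposition~\ref{prop:nf}.

\section{Averaging over the exchange couplings}
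\label{app:average}

Consider one of the integrals $\int_0^{2T}V_j(g';t)\,dt$ in Eq.~\eqref{eq:phase}, on the set of real couplings where its bound (N1) and its prerequisites hold.
There it is Lipschitz in $\|\cdot\|_\infty$ with constant $8\theta^\mu$.
For two points closer than $\rho_j$ this follows from Eq.~\eqref{eq:lip}, and otherwise it follows from (N1).
Extend it to all real values of the same couplings with the same Lipschitz constant \cite{McShane}.
Equation~\eqref{eq:phase} now defines every denominator for all real $J$, and agrees with the original definition whenever the prerequisites hold.

The \emph{right anchor} of a hull $F=[l,r]$ is the bond $(r,r+1)$, and its \emph{left anchor} is $(l-1,l)$.
At least one of them exists, since $|F|<L$.

\begin{lemma}
\label{lem:jac}
Suppose that denominators $z_1,\dots,z_m$, of any levels, have hulls $F_i$ with distinct right anchors.
Then $\E\prod_iz_i^{-1/2}\le\prod_iC|F_i|$.
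The same holds for left anchors.
\end{lemma}

\begin{proof}
Order the anchors as $b_1<\dots<b_m$ and fix all other couplings.
With suitable signs, $\pm\Phi_i/4=J_{b_i}+E_i(J)$.
A diagonal node that contributes to $\Phi_i$ and depends on $J_b$, with $b>b_i$, has length at least $b-b_i$.
By Eq.~\eqref{eq:count}, the Lipschitz constant of $E_i$ in $J_{b_j}$ is therefore at most $2$ for $j<i$, $C\theta$ for $j=i$, and $(C\theta)^{j-i}$ for $j>i$.

In the norm $\max_i10^{-i}|J_{b_i}|$, the map $E$ thus has Lipschitz constant at most $2/9+C\theta\le1/2$.
It follows that $(J_{b_i})\mapsto(\pm\Phi_i/4)$ is injective, with Jacobian determinant at least $2^{-m}$ in modulus almost everywhere.
Each $\Phi_i$ ranges over an interval of length at most $C|F_i|$, and the integral of $|1-e^{-i\Phi}|^{-1/2}$ over such an interval is at most $C|F_i|$.
Changing variables proves the claim. Left anchors follow by reflection.
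\end{proof}

For $m=1$, the lemma shows that a condition (N2) of level $k$ fails with probability at most $C\ell_k\theta^{\ell_k/2}$.
At most $C^{\ell_k}$ such conditions involve a given site.
Their contribution to Eq.~\eqref{eq:bad} is at most $\sum_k(C\theta^{1/2})^{\ell_k}\le C\theta^{1/3}$.

\section{Probability of a large amplitude}
\label{app:trees}

Condition (N1) does not follow from (N2) alone, since the worst case of (N2) costs a fixed factor per site at every level.
We therefore expand each amplitude into trees and average the denominators of all levels together.

\subsection{Trees}

An \emph{expansion} of a node $(k+1,g)$ consists of a node of level $k$, called the \emph{seed}, and a multiset of pieces of $A_k$ which together with the seed contribute to $g$ in Eq.~\eqref{eq:step}.
The multiset is empty only for the first term of that equation.
The \emph{children} are the seed, the numerators, and the shifts, counted with multiplicity.

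A multiset of $m$ pieces has at most $m!$ orderings, and each nested commutator gives $2^m$ products.
When the prerequisites hold, it follows that
\begin{equation}
\label{eq:expand}
v_{k+1}(g)\le\sum_{\text{expansions}}\ \prod_{\text{children}}v\ \prod_{\text{pieces}}\Big(C\prod_{z\text{ in the piece}}z^{-1}\Big).
\end{equation}

The children have lower level than the parent, and have the following properties.
\begin{itemize}
\item[(a)] The union of their cores is the core of the parent.
\item[(b)] Their total mass is at least the mass of the parent.
\item[(c)] They are connected by links, and the parent flips a site exactly when an odd number of them do.
\end{itemize}
For (b), note that an expansion with a piece has mass at least $2\ell_k=\frac43\ell_{k+1}$, while one without has $|I|\ge\ell_{k+1}$.
A node linked to a parent is linked to one of its children.
Hence (a)--(c) persist when children are in turn replaced by their own children.

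Fix a root node of level $k_0\ge1$, core $I_0$, and mass $\mu_0$, and expand it.
Then go through stages $k=k_0-1,\dots,1$.
At each stage, call the current leaves the \emph{frontier}.
A node of level $j$ is \emph{stunted} if $|I|<\ell_j/2$.
Define the \emph{surplus} at site $n$ by
\begin{equation*}
S(n)=\big(\#\{\text{frontier cores containing }n\}-1\big)_++\sum_{\substack{\text{stunted frontier nodes}\\ \min I=n}}(\mu-|I|).
\end{equation*}
Let $3I$ denote $I$ enlarged by $|I|$ sites on each side.
At stage $k$, a frontier node of level $k$ is \emph{frozen}, and remains a leaf, if
\begin{equation}
\label{eq:rule}
\sum_{n\in3I}S(n)\ge|I|/8 .
\end{equation}
All other nodes of level $k$ are then expanded with Eq.~\eqref{eq:expand}.

Stunted frontier nodes are always frozen, so by (a) the surplus never decreases.
The resulting set of trees does not depend on $J$, and each leaf is frozen or has level $0$.
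Let $M$ be the total mass of the leaves and $M_{\rm f}$ that of the frozen ones.

\begin{lemma}
\label{lem:mass}
$M_{\rm f}\le100(M-\mu_0)$.
\end{lemma}

\begin{proof}
If $\mu_0>|I_0|$, the expansion of the root contains a piece.
Then $M\ge\frac43\mu_0$, so $M_{\rm f}\le M\le4(M-\mu_0)$.

Otherwise put $Y=M-|I_0|$.
The final surplus sums to at most $Y$, so the stunted leaves have mass at most $2Y$.
For the other frozen leaves, choose a subfamily of the intervals $3I$ that has the same union and covers no site more than twice.
By Eq.~\eqref{eq:rule}, this union has at most $3\cdot8\cdot2\,Y=48Y$ sites.
The lengths of their cores therefore sum to at most $49Y$, and their masses to at most $98Y$.
\end{proof}

Call a numerator \emph{live} if it is expanded, and use the same word for the denominators of its piece.
Bound each frozen leaf by (N1), and each leaf of level $0$ by $(\gamma\theta^4)^\mu$.
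Bound the denominators that are not live by (N2), at a cost of at most $\theta^{-3\mu}$ per leaf.
By Lemma~\ref{lem:mass} and $\gamma\le\theta^{400}$, these factors multiply to at most
$\gamma^M\theta^{4(M-M_{\rm f})-3M}\le\gamma^{\mu_0}\theta^M$.
When the prerequisites of the root hold, we conclude that
\begin{equation}
\label{eq:tree}
\frac{v_{k_0}(g)}{\gamma^{\mu_0}}\le\sum_{\text{trees}}\theta^M\,C^{\#\text{pieces}}\prod_{\text{live}}z^{-1}.
\end{equation}

\subsection{Sparsity of the live denominators}

\begin{lemma}
\label{lem:sparse}
For any site $n$ and integer $d\ge1$, at most $46$ live numerators of a tree have $n\in F$ and $d\le|F|<2d$.
\end{lemma}

\begin{proof}
A live numerator of level $k$ has $\ell_k/2\le|I|<3\ell_k/2$, and at stage $k$ it satisfies
\begin{equation}
\label{eq:live}
\sum_{m\in3I}S(m)<|I|/8<3\ell_k/16 .
\end{equation}
Among three intervals with a common site, one lies in the union of the other two.
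So at most two live numerators of each level contain $n$.
Only levels with $\ell_k>2d/3$ matter, and at most $13$ of these have $\ell_k\le100d$.
They contribute at most $26$.

Now let $\ell_k>100d$.
Each core in question contains at least $\ell_k/4$ consecutive sites that start at $n$ and run to the right or to the left.
We show that two such numerators $u$ and $u'$, of levels $k$ and $k'\ge k+5$, cannot run in the same direction.
This leaves at most five levels per direction, and so at most $20$ further numerators.

Suppose that both run to the right.
Let $y=\max I_u$ and $\Lambda=[n+2d,y]$.
Then $|\Lambda|\ge0.23\,\ell_k$, so by Eq.~\eqref{eq:live} the other frontier cores at stage $k$ do not cover $\Lambda$.
Since $\ell_{k'}/4\ge3\ell_k/2+2$, the core of $u'$ contains $[n,y+2]$.
Let $\mathcal U$ be the set of frontier descendants of $u'$ at stage $k$.
Their cores cover $\Lambda$, so $u\in\mathcal U$.

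We claim that no member of $\mathcal U$ flips a site $m\in\Lambda\cup\{y+1\}$.
Neither $u$ nor $u'$ flips $m$, so by (c) there would otherwise be two members other than $u$ that do.
Both have level at least $k$, since frontier nodes of lower level are shifts and hence diagonal.
If either has length below $\ell_k/2$, it is stunted and places a surplus above $\ell_k/2$ in $3I_u$.
If not, their cores and $I_u\cup\{y+1\}$ are three intervals through $m$, each of length at least $\ell_k/2$.
Two of these run at least $\ell_k/4$ sites from $m$ in the same direction, which places a surplus of at least $\ell_k/4-1$ in $3I_u$.
Both cases contradict Eq.~\eqref{eq:live}, proving the claim.

Split $\mathcal U$ into the nodes whose $I^+$ extends beyond $y+1$ and the rest.
The first group is nonempty, and the second contains $u$.
By (c), a link joins the groups at some flipped site that lies in both sets $I^+$.
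That site is at most $y+1$, so by the claim it lies to the left of $\Lambda$.
The linked node of the first group then has a core containing $\Lambda$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:moment}
For each tree, $\E\prod_{\rm live}z^{-\alpha}\le\prod_{\rm pieces}C\ell_k$, where $k$ is the level of the piece.
\end{lemma}

\begin{proof}
We assign an anchor to each live numerator.
If its hull reaches an end of the chain, we use its only anchor.
By Lemma~\ref{lem:sparse}, this uses each bond at most $46$ times as a right anchor and $46$ times as a left anchor.

Take any subfamily of the remaining live numerators.
Their anchors cut the chain into segments.
Let each hull $F$ give a charge $a/|F|$ to each segment of length $a$ that it contains, so that it gives a total charge of $1$.
By Lemma~\ref{lem:sparse} with $d=1,2,4,\dots$, a segment receives at most $46\sum_{d>a/2}a/d\le184$.
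Thus any $m$ of these numerators have at least $m/184$ distinct anchors.
By Hall's marriage theorem, each can be assigned one of its two anchors so that no bond is used more than $184$ times.

Each numerator carries at most three denominators.
The live denominators therefore split into $2\cdot3\cdot(46+184)=1380$ classes, each of which satisfies the hypothesis of Lemma~\ref{lem:jac}.
H\"older's inequality with $1380$ factors completes the proof.
\end{proof}

\subsection{Summing over trees}

\begin{lemma}
\label{lem:entropy}
Let $M\ge1$. The sum of $\prod_{\rm pieces}C\ell_k$, over all roots whose core contains a given site and all their trees of leaf mass at most $M$, is at most $C^M$.
\end{lemma}

\begin{proof}
There are at most $CM^3$ choices for the level and core of the root.
No node of level $k$ descends from another of that level.
By (b), there are at most $M/\ell_k$ of them, and their cores have total length at most $M$.

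We first specify the cores and levels, working downward. These also determine which nodes are frozen.
Lay the cores of the expanded nodes of level $k+1$ end to end, on a line of at most $M$ sites.
Mark the two ends of each seed.
For each piece, mark one site of its numerator, and attach to the mark the cores and levels of its nodes and its algebraic form.
There are at most $(C\ell_k)^C$ possibilities for this attachment.

We obtain a multiset of at most $m=2M/\ell_k$ marks, drawn from at most $m'=M(C\ell_k)^C$ types.
There are at most $[e(m+m')/m]^m\le(C\ell_k)^{CM/\ell_k}$ such multisets.
The weights $C\ell_k$ of the pieces obey a bound of the same form.
Since $\sum_k\ell_k^{-1}\ln(C\ell_k)\le C$, the product over all levels is at most $C^M$.

It remains to specify the spin configurations.
A leaf has at most $4^{|I|+1}$ of them, which gives at most $16^M$ in all.
At any site, the labels of a parent are fixed by those of its children unless two or more children flip that site.
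In that case there are at most two possibilities.
The number of such sites is at most $\sum_{\rm children}|I|-|I_{\rm parent}|$.
Summed over the tree, this telescopes to at most $M$, giving a final factor $2^M$.
\end{proof}

Raise Eq.~\eqref{eq:tree} to the power $\alpha$, using $(\sum_ix_i)^\alpha\le\sum_ix_i^\alpha$.
By Markov's inequality and Lemma~\ref{lem:moment}, the event $B$ that (N1) fails at the root while its prerequisites hold satisfies
\begin{equation*}
\Pr(B)\le\sum_{\text{trees}}\theta^{\alpha M}\prod_{\rm pieces}C\ell_k .
\end{equation*}
Since $|I_0|\le M$, Lemma~\ref{lem:entropy} bounds the contribution of all conditions (N1) to Eq.~\eqref{eq:bad} by $\sum_{m\ge1}C^{m+1}\theta^{\alpha m}\le C\theta^\alpha$.
Together with App.~\ref{app:average}, this proves Eq.~\eqref{eq:bad} and completes the proof of Proposition~\ref{prop:nf}.

\begin{thebibliography}{99}
\bibitem{Wilczek} F. Wilczek, Phys. Rev. Lett. \textbf{109}, 160401 (2012).
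\bibitem{Watanabe} H. Watanabe and M. Oshikawa, Phys. Rev. Lett. \textbf{114}, 251603 (2015).
\bibitem{Khemani} V. Khemani, A. Lazarides, R. Moessner, and S. L. Sondhi, Phys. Rev. Lett. \textbf{116}, 250401 (2016).
\bibitem{Else} D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. Lett. \textbf{117}, 090402 (2016).
\bibitem{Yao} N. Y. Yao, A. C. Potter, I.-D. Potirniche, and A. Vishwanath, Phys. Rev. Lett. \textbf{118}, 030401 (2017).
\bibitem{Ippoliti} M. Ippoliti, K. Kechedzhi, R. Moessner, S. L. Sondhi, and V. Khemani, PRX Quantum \textbf{2}, 030346 (2021).
\bibitem{Mi} X. Mi \emph{et al.}, Nature \textbf{601}, 531 (2022).
\bibitem{Barnes} E. Barnes, J. M. Nichol, and S. E. Economou, Phys. Rev. B \textbf{99}, 035311 (2019).
\bibitem{Foulk} N. L. Foulk and S. Das Sarma, arXiv:2209.13649.
\bibitem{Collura} M. Collura, A. De Luca, D. Rossini, and A. Lerose, arXiv:2110.14705.
\bibitem{Keyserlingk} C. W. von Keyserlingk, V. Khemani, and S. L. Sondhi, Phys. Rev. B \textbf{94}, 085112 (2016).
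\bibitem{Penner} A.-G. Penner, H. Schmid, L. I. Glazman, and F. von Oppen, arXiv:2501.18760.
\bibitem{Quantification} \emph{Analytical quantification of strongly disordered discrete time crystals}, arXiv:2512.20707.
\bibitem{Abanin} D. A. Abanin, W. De Roeck, and F. Huveneers, Ann. Phys. \textbf{372}, 1 (2016).
\bibitem{Prethermal} D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. X \textbf{7}, 011026 (2017).
\bibitem{Imbrie} J. Z. Imbrie, J. Stat. Phys. \textbf{163}, 998 (2016).
\bibitem{DHH} W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.
\bibitem{Borgnia} D. S. Borgnia, M. Faust, A. V. Gorshkov, J. K. Jiang, W. Liu, J. E. Moore, P. Sala, L. Shou, and M. Sonner, arXiv:2612.43760.
\bibitem{DGHP} W. De Roeck, L. Giacomin, F. Huveneers, and O. Pro\'sniak, arXiv:2408.04338.
\bibitem{Bhatia} R. Bhatia and C. Davis, Linear Multilinear Algebra \textbf{15}, 71 (1984).
\bibitem{LR} M. B. Hastings, \emph{Locality in quantum systems}, arXiv:1008.5137. For time-dependent generators and infinite-volume limits, see B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. \textbf{60}, 061101 (2019).
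\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{Alon} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed. (Wiley, 2016), Lemma 5.1.1.
\bibitem{McShane} E. J. McShane, Bull. Am. Math. Soc. \textbf{40}, 837 (1934).
\end{thebibliography}

\end{document}
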